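\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\into}{\int_{\Omega}}
\newcommand{\bxi}{{\boldsymbol\xi}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Partial blow-up for the $SU(3)$ Toda System]
{A short construction of partially blowing-up solutions for the $SU(3)$ Toda System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
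We give a short proof of a theorem of D'Aprile, Pistoia and Ruiz on the Dirichlet problem for the $SU(3)$ Toda System: there are solutions whose first component concentrates at $k$ points while the mass of the second one is prescribed. We take the density of the first component as unknown. The linear theory then reduces to one integral equation in the plane, and the gradient of the reduced energy is read off from a Lagrange multiplier.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a smooth bounded domain and let $\rho_1,\rho_2>0$. This paper deals with the $SU(3)$ Toda System
\begin{equation}\label{toda}
\left\{\begin{aligned}
-\Delta u_1&=2\rho_1\frac{e^{u_1}}{\into e^{u_1}}-\rho_2\frac{e^{u_2}}{\into e^{u_2}}&&\text{in }\Omega,\\
-\Delta u_2&=2\rho_2\frac{e^{u_2}}{\into e^{u_2}}-\rho_1\frac{e^{u_1}}{\into e^{u_1}}&&\text{in }\Omega,\\
u_1&=u_2=0&&\text{on }\partial\Omega,
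\end{aligned}\right.
\end{equation}
which comes from the geometry of holomorphic curves and from non-abelian Chern--Simons theory. By the analysis of \cite{jlw}, the local masses at a blow-up point are, up to order, $(4\pi,0)$, $(4\pi,8\pi)$ or $(8\pi,8\pi)$. The first case is called \emph{partial blow-up}.

Solutions of \eqref{toda} with partial blow-up at $k$ points and with $\rho_2$ fixed were constructed by D'Aprile, Pistoia and Ruiz \cite{dpr}, after the results of \cite{bp,dkm,egp} on the scalar equation. On closed surfaces this kind of blow-up enters the computation of the Leray--Schauder degree; see \cite{lwy} for one bubble and \cite{llwyz} for the general case. Surfaces with boundary are treated in \cite{hab}. Our aim is a simpler proof of the main theorem of \cite{dpr}.

To state it, let $G(x,x')=\frac1{2\pi}\log\frac1{|x-x'|}+H(x,x')$ be the Dirichlet Green function of $\Omega$, and let
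\[
\mathcal F_k\Omega=\{\bxi=(\xi_1,\dots,\xi_k)\in\Omega^k:\ \xi_i\ne\xi_j\text{ for }i\ne j\}.
\]
The limit of the second component is governed by the singular mean field problem
\begin{equation}\label{aux}
-\Delta z=2\rho_2\frac{h_\bxi e^{z}}{\into h_\bxi e^{z}}\ \text{ in }\Omega,\qquad z=0\ \text{ on }\partial\Omega,
\end{equation}
where
\[
h_\bxi(x)=e^{-4\pi\sum_i G(x,\xi_i)}=\prod_{i=1}^k|x-\xi_i|^2e^{-4\pi H(x,\xi_i)}.
\]
If $\Omega$ is simply connected and $\rho_2\in(0,4\pi)$, then for every $\bxi\in\mathcal F_k\Omega$ problem \eqref{aux} has exactly one solution $z_\bxi$, and this solution is nondegenerate (Bartolucci and Lin \cite{bl}; see also \cite{bjl}). Set
\[
I_\bxi(z)=\frac12\into|\nabla z|^2-2\rho_2\log\into h_\bxi e^z,
\]
\begin{equation}\label{Lambda}
\Lambda(\bxi)=\frac12I_\bxi(z_\bxi)-16\pi^2\Big(\sum_{i}H(\xi_i,\xi_i)+\sum_{i\ne j}G(\xi_i,\xi_j)\Big),
\end{equation}
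the last sum being over ordered pairs. As in \cite{li,dpr}, a compact set $\cK$ of critical points of $\Lambda$ is called \emph{$C^1$-stable} if, for each neighborhood $\cU$ of $\cK$, all functions close enough to $\Lambda$ in $C^1(\cU)$ have a critical point in $\cU$.

\begin{thm}[\cite{dpr}]\label{teo}
Let $\Omega$ be simply connected, $k\in\N$, $\rho_2\in(0,4\pi)$, and let $\cK\subset\mathcal F_k\Omega$ be a $C^1$-stable set of critical points of $\Lambda$. For every sufficiently small $\la>0$ there is a solution $(u_1,u_2)$ of \eqref{toda}, with parameters $(\rho_1(\la),\rho_2)$, such that as $\la\to0$:
\begin{enumerate}
\item $\rho_1(\la)\to4k\pi$;
\item for some $\bxi=\bxi(\la)\in\mathcal F_k\Omega$ and $\de_i=\de_i(\la)>0$ with $d(\bxi,\cK)\to0$ and $\de_i\to0$,
\begin{align*}
u_1&=-\frac12z_\bxi+\sum_{i=1}^k\Big(2\log\frac1{\de_i^2+|x-\xi_i|^2}+8\pi H(x,\xi_i)\Big)+o(1),\\
u_2&=z_\bxi-\sum_{i=1}^k\Big(\log\frac1{\de_i^2+|x-\xi_i|^2}+4\pi H(x,\xi_i)\Big)+o(1)
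\end{align*}
in $H^1(\Omega)$.
\end{enumerate}
\end{thm}

The statement in the 2014 preprint of \cite{dpr} has $4\pi$ for $4k\pi$ and $H(x,\xi)$ for $H(x,\xi_i)$; the proof there shows that these are misprints. We prove also the general version of the theorem given in \cite{dpr}, in which $\Omega$ and $\rho_2$ are subject only to a nondegeneracy hypothesis (Theorem \ref{main} below).

Our proof is still a finite dimensional reduction, and it starts from the approximate solution of \cite{dpr}. Two changes remove the long parts of the argument.

\begin{enumerate}
\item[a)] \emph{The unknown is the density of the first component.} The second equation is solved first, by the implicit function theorem. In the linearized problem it then changes only the regular part of the Green function. Seen from one bubble, this regular part and all the other bubbles amount to an additive constant, up to a small Hilbert--Schmidt error, and the limit equation in the plane determines the mass independently of that constant. The inverse is thus estimated directly. This replaces the blow-up argument by contradiction for the coupled linear system.

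\item[b)] \emph{The Lagrange multipliers are placed in the exponent.} The modified problem is then the Euler--Lagrange system of a functional in which $\bxi$ appears in a single explicit term. Hence the gradient of the reduced energy is essentially the multiplier, which the linear theory has already computed. We need no expansion of the energy, and no estimate on the $\bxi$-derivatives of the error, of the projections or of the correction.
\end{enumerate}

Several ingredients have a history. The function $\Lambda$ and Lemma \ref{grad} are from \cite{dpr}. The dilation mode is used to control the mass also in \cite{egp,dpr}. Densities are the usual unknown for concentrated vortices \cite{tur}. Splitting a two dimensional kernel into a logarithmically large rank one part and a Hilbert--Schmidt part is a device from the study of weakly coupled bound states \cite{simon}. That multipliers give the derivative of a constrained critical value is classical. Apart from \cite{bl}, which serves here as in \cite{dpr} only to check the hypothesis of Theorem \ref{main}, we use nothing beyond textbook elliptic theory and functional analysis.

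Section 2 contains the limit equation in the plane, the solution of the second equation and the general theorem. The modified problem is introduced in Section 3 and solved in Section 4. In Section 5 we choose $\bxi$ so that the multipliers vanish.

\section{Preliminaries. The general form of the theorem}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and
\[
\cG f=\into G(\cdot,x')f(x')\,dx',\qquad \ell(x,x')=1+\big|\log|x-x'|\big|,\qquad Y=W^{2,4}(\Omega)\cap H^1_0(\Omega).
\]
Recall that $0<G\le C\ell$ and that $Y\subset C^{1,1/2}(\overline\Omega)$. Since $\cG$ is bounded from $L^{4/3}(\Omega)$ to $W^{2,4/3}(\Omega)\subset C^{0,1/2}(\overline\Omega)$, duality gives
\begin{equation}\label{holder}
\|G(\cdot,x)\|_4\le C,\qquad \|G(\cdot,x)-G(\cdot,x')\|_4\le C|x-x'|^{1/2}.
\end{equation}

For $y\in\R^2$ let
\[
w(y)=\log\frac8{(1+|y|^2)^2},\qquad Z^0(y)=\frac{1-|y|^2}{1+|y|^2},\qquad Z(y)=(Z^1(y),Z^2(y))=\frac y{1+|y|^2}.
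\]
Let $X=L^2(\R^2,e^wdy)$, with scalar product $\langle\cdot,\cdot\rangle$. The functions $1,Z^0,Z^1,Z^2$ are orthogonal in $X$. Integrating over $\R^2$ in polar coordinates, and by parts with $\nabla w=-4Z$ for the last identity, we find
\begin{equation}\label{int}
\int e^w=8\pi,\quad \int e^w\,y\otimes Z=2\pi\,\Id,\quad \int e^wZ\otimes Z=\frac{2\pi}3\Id,\quad \int e^wDZ=\frac{8\pi}3\Id .
\end{equation}
The linear theory rests on the operator
\[
N\eta(y)=-\frac1{2\pi}\int_{\R^2}\log|y-y'|\,\eta(y')\,e^{w(y')}dy'.
\]
Notice that the constant $c$ does not appear in the two identities of the next lemma.

\begin{lemma}\label{plane}
The operator $N$ is compact and self-adjoint on $X$, and
\begin{equation}\label{growth}
|N\eta(y)|\le C\log(2+|y|)\,\|\eta\|_X .
\end{equation}
If $\eta,g\in X$, $b\in\R^2$ and $c\in\R$ satisfy $\eta-N\eta+b\cdot Z=g+c$, then
\[
\langle\eta,1\rangle=-\langle g,Z^0\rangle,\qquad \frac{2\pi}3\,b=\langle g,Z\rangle,\qquad
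\|\eta\|_X\le C\big(\|g\|_X+|c|+|\langle\eta,Z\rangle|\big).
\]
\end{lemma}

\begin{proof}
Let $p,p',n\in\mathbb S^2$ correspond to $y,y',\infty$ under stereographic projection. Then $e^wdy$ is twice the area element, the functions $Z^0,Z^1,Z^2$ span the eigenspace of $-\Delta_{\mathbb S^2}$ with eigenvalue $2$, and
\[
\log|y-y'|=\log|p-p'|-\log|n-p'|+\tfrac12\log(1+|y|^2).
\]
So $\big\|\log|y-\cdot|\big\|_X\le C\log(2+|y|)$. This gives \eqref{growth} and shows that the symmetric kernel of $N$ is Hilbert--Schmidt. Moreover $-\frac1{2\pi}\log|p-p'|$ is, up to a constant, the Green function of $\mathbb S^2$. Hence
\begin{equation}\label{sphere}
\langle\eta,1\rangle=0\quad\Longrightarrow\quad N\eta=\psi-\psi(n),\ \text{ where }-\Delta_{\mathbb S^2}\psi=2\eta .
\end{equation}
In particular $(\Id-N)Z^0=-1$ and $(\Id-N)Z=0$. The two identities follow by taking the scalar product of the equation with $Z^0$ and with $Z$.

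If $\eta=N\eta$, the first identity gives $\langle\eta,1\rangle=0$. By \eqref{sphere}, $\eta$ is then a combination of $Z^0,Z^1,Z^2$, and $Z^0$ does not occur because $(\Id-N)Z^0\neq0$. Thus $\ker(\Id-N)=\mathrm{span}\{Z^1,Z^2\}$, and the Fredholm alternative gives $\|\eta\|_X\le C(\|\eta-N\eta\|_X+|\langle\eta,Z\rangle|)$ for all $\eta\in X$. Since $|b|\le C\|g\|_X$, the estimate follows.
\end{proof}

From now on $\Omega$ is any smooth bounded domain and $\rho_2>0$, subject to the hypothesis of \cite{dpr}:

\begin{enumerate}
\item[(H)] For every $\bxi$ in an open set $\cD\subset\mathcal F_k\Omega$, problem \eqref{aux} has a unique solution $z_\bxi$, and this solution is nondegenerate. That is, with $\nu=h_\bxi e^{z_\bxi}/\into h_\bxi e^{z_\bxi}$, the only solution of
\[
-\Delta\psi=2\rho_2\,\nu\Big(\psi-\into\nu\psi\Big)\ \text{ in }\Omega,\qquad\psi=0\ \text{ on }\partial\Omega
\]
is $\psi=0$.
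\end{enumerate}

\begin{lemma}\label{second}
Assume {\rm(H)} and let $\cC\subset\cD$ be compact. There is a smooth map $\cS$ from a neighborhood of $\{h_\bxi:\bxi\in\cC\}$ in $L^4(\Omega)$ into $Y$, bounded together with $\cS'$ and $\cS''$, such that $z=\cS(q)$ solves
\[
-\Delta z=2\rho_2\frac{qe^z}{\into qe^z}.
\]
In particular $z_\bxi=\cS(h_\bxi)$, and $\bxi\mapsto z_\bxi$ belongs to $C^1(\cD,Y)$.
\end{lemma}

\begin{proof}
The map $(z,q)\mapsto z-2\rho_2\,\cG(qe^z)/\into qe^z\in Y$ is smooth near $(z_\bxi,h_\bxi)\in Y\times L^4(\Omega)$. Its derivative in $z$ at that point is a compact perturbation of the identity, and is injective by (H). The implicit function theorem gives a smooth branch of nondegenerate solutions on a ball $B(h_\bxi,2\sigma_\bxi)$, bounded with its first two derivatives.

Cover the compact set $\{h_\bxi:\bxi\in\cC\}$ by finitely many balls $B(h_\bxi,\sigma_\bxi)$. If two of them meet, one of the two centers lies in both doubled balls. The two branches agree at that center by the uniqueness in (H), and so, by continuation, on the convex intersection of the doubled balls. Hence the branches define a single map $\cS$ on the union of the smaller balls. The last assertion follows from uniqueness, as $\bxi\mapsto h_\bxi$ is smooth.
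\end{proof}

Thus \eqref{Lambda} defines $\Lambda\in C^1(\cD)$. The following is the general theorem of \cite{dpr}. It contains Theorem \ref{teo}, because in that case (H) holds with $\cD=\mathcal F_k\Omega$ by the result of \cite{bl} quoted above.

\begin{thm}\label{main}
Assume {\rm(H)}, and let $\cK\subset\cD$ be a $C^1$-stable set of critical points of $\Lambda$. Then the conclusions of Theorem \ref{teo} hold. The remainders in {\rm(2)} are $O(\la^{1/2}|\log\la|^{5/2})$ in $H^1(\Omega)\cap L^\infty(\Omega)$.
\end{thm}

The function $\Lambda$ enters the proof only through its gradient. Define
\[
\gamma_i(x)=8\pi H(x,\xi_i)+8\pi\sum_{j\ne i}G(x,\xi_j)-\frac12z_\bxi(x).
\]

\begin{lemma}\label{grad}
For $\bxi\in\cD$ we have $\nabla_{\xi_i}\Lambda(\bxi)=-4\pi\nabla\gamma_i(\xi_i)$, where $\nabla\gamma_i$ is the gradient in $x$.
\end{lemma}

\begin{proof}
Since $I_\bxi'(z_\bxi)=0$ and $\nabla_{\xi_i}h_\bxi=-4\pi h_\bxi\nabla_{\xi_i}G(\xi_i,\cdot)$, equation \eqref{aux} gives
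\[
\nabla_{\xi_i}\big[I_\bxi(z_\bxi)\big]=4\pi\into\nabla_{\xi_i}G(\xi_i,x)\,(-\Delta z_\bxi)(x)\,dx=4\pi\nabla z_\bxi(\xi_i).
\]
The other terms of \eqref{Lambda} are differentiated using the symmetry of $G$ and $H$.
\end{proof}

\section{Setting of the modified problem}

Fix a finite union of open balls $\cU\supset\cK$ whose closure $\cC$ lies in $\cD$, and put
\[
\e=\sqrt\la,\qquad L=|\log\la|.
\]
In the sequel $\la$ is small, and all constants and all symbols $O$, $o$ are uniform in $\bxi\in\cC$.

With the usual substitution
\begin{equation}\label{vz}
u_1=v-\tfrac12z,\qquad u_2=z-\tfrac12v,
\end{equation}
system \eqref{toda} with $\rho_1=\la\into e^{u_1}$ becomes $-\Delta v=2\la e^{u_1}$, $-\Delta z=2\rho_2e^{u_2}/\into e^{u_2}$, with $v=z=0$ on $\partial\Omega$. Define $\de_i>0$ by
\begin{equation}\label{delta}
4\de_i^2=\la\,e^{\gamma_i(\xi_i)}.
\end{equation}
Then $\de_i$ is comparable to $\e$, it is $C^1$ in $\bxi$, and $|\nabla_\bxi\log\de_i|\le C$. For $x\in\Omega$ and $b=(b_1,\dots,b_k)\in(\R^2)^k$ set
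\[
y_i=\frac{x-\xi_i}{\de_i},\qquad \mu_i=\frac{e^{w(y_i)}}{\de_i^2},\qquad \mu=\sum_{i}\mu_i,\qquad Z_i=Z(y_i),\qquad \tau_b=\sum_ib_i\cdot Z_i .
\]
For each $\bxi$ we shall find $v,z\in H^2(\Omega)\cap H^1_0(\Omega)$ and $b$ solving the modified problem
\begin{equation}\label{mod}
-\Delta v=f:=2\la e^{u_1-\tau_b},\qquad -\Delta z=2\rho_2\frac{e^{u_2}}{\into e^{u_2}},\qquad \into fZ_i=0\quad(1\le i\le k).
\end{equation}
When $b=0$ this gives a solution of \eqref{toda}, which is classical by elliptic regularity.

We equip $L^2(\Omega)$ with the equivalent norm $\|\eta\|=(\into\mu\eta^2)^{1/2}$, and $L^2(\Omega)\times\R^{2k}$ with the norm $\|\eta\|+|b|$. For a function $\eta$ on $\Omega$, let $\tilde\eta_i(y)=\eta(\xi_i+\de_iy)$ on $\Omega_i=(\Omega-\xi_i)/\de_i$, and $\tilde\eta_i=0$ elsewhere. Then
\[
\|\eta\|^2=\sum_i\|\tilde\eta_i\|_X^2 .
\]

\begin{lemma}
For $a\in\{0,1,\frac32\}$, $j\ne i$ and $x\in\Omega$ we have
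\begin{gather}
\into\mu_i|\cdot-\,\xi_i|^a\le C\e^a,\qquad \into\mu_i|\cdot-\,\xi_i|^2\le C\e^2L,\label{moments}\\
\into\mu_j\big(|Z_i|^2+|DZ(y_i)|\big)\le C\e^2,\label{cross}\\
\into\ell(x,\cdot)^2\mu\le CL^2,\qquad\text{and hence}\qquad\|\cG(\mu\eta)\|_\infty\le CL\|\eta\|.\label{logs}
\end{gather}
Moreover $V:=\cG\mu$ satisfies
\begin{equation}\label{V}
V=\sum_i\Big(2\log\frac1{\de_i^2+|x-\xi_i|^2}+8\pi H(x,\xi_i)\Big)+O(\e^2)\quad\text{in }C^1(\overline\Omega).
\end{equation}
\end{lemma}

\begin{proof}
Estimates \eqref{moments} follow by scaling. For \eqref{cross}, note that $\mu_j\le C\e^2$ in a fixed small ball around $\xi_i$, while the bounded function $|Z_i|^2+|DZ(y_i)|$ is $O(\e^2)$ outside that ball. For \eqref{logs}, use $\mu\le C\e^{-2}$ where $|x-x'|<\e$, and $\ell\le CL$ elsewhere. Finally, the remainder in \eqref{V} is harmonic, and its boundary value $2\sum_i\log(1+\de_i^2/|x-\xi_i|^2)$ is $O(\e^2)$ in $C^2(\partial\Omega)$.
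\end{proof}

We look for the density in the form $f=\mu(1+\eta)$ with $\eta\in L^2(\Omega)$. It determines all the other functions:
\begin{equation}\label{ansatz}
v=V+\cG(\mu\eta),\qquad z=\cS(e^{-v/2}),\qquad U(\eta):=u_1=v-\tfrac12z .
\end{equation}
By \eqref{V}, $e^{-V/2}=h_\bxi+O(\e^2)$ uniformly in $\Omega$. So, by Lemma \ref{second}, $z$ is a smooth function of $\cG(\mu\eta)$ in a fixed small ball of $C(\overline\Omega)$, with bounded first and second derivatives. In view of \eqref{logs}, $U$ is a smooth map with values in $C(\overline\Omega)$ on a neighborhood of $\{\|\eta\|\le\e L^2\}$, and on this set
\begin{equation}\label{U}
\|U'(\eta)\|\le CL,\qquad\|U''(\eta)\|\le CL^2 .
\end{equation}
The second equation of \eqref{mod} holds by construction. The remaining ones read $F(\eta,b)=0$, where
\[
F(\eta,b)=\Big(1+\eta-e^{s},\ \Big(\into\mu(1+\eta)Z_i\Big)_{i=1}^k\Big),\qquad s=s(\eta,b)=\log\frac{2\la}\mu+U(\eta)-\tau_b .
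\]

\section{The reduction to finite dimensions}

\subsection{The error term}

\begin{lemma}\label{error}
Let $r=s(0,0)$. For every $i$ and every $x\in\Omega$,
\begin{equation}\label{r}
r(x)=\nabla\gamma_i(\xi_i)\cdot(x-\xi_i)+O\big(\e^2+|x-\xi_i|^{3/2}\big).
\end{equation}
Moreover $\|r\|+\|F(0,0)\|\le C\e L^{1/2}$.
\end{lemma}

\begin{proof}
We have $U(0)=V-\frac12z_\bxi+O(\e^2)$. In a fixed small ball $B_i$ around $\xi_i$, \eqref{V} and \eqref{delta} give
\[
\log\frac{2\la}{\mu_i}+U(0)=\gamma_i(x)-\gamma_i(\xi_i)+O(\e^2),\qquad \log\frac{\mu}{\mu_i}=O\big((\e^2+|x-\xi_i|^2)^2\big).
\]
Since $\gamma_i$ is bounded in $C^{1,1/2}(B_i)$, this proves \eqref{r} in $B_i$. Outside $\bigcup_jB_j$, both $U(0)$ and $\log(\la/\mu)$ are bounded. Hence $r$ is bounded in $\Omega$, and so \eqref{r} holds outside $B_i$ too.

In particular $|r|+|1-e^r|\le C(\e^2+|x-\xi_i|)$ for every $i$, and \eqref{moments} bounds $\|r\|$ and $\|1-e^r\|$. Finally $\into\mu Z_i=O(\e)$, by \eqref{cross} and because $Z$ is odd.
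\end{proof}

\subsection{The linearized operator}

Let $A=U'(0)$ and consider on $L^2(\Omega)\times\R^{2k}$ the operator
\[
\cL(\eta,b)=\Big(\eta-A\eta+\tau_b,\ \Big(\into\mu\eta Z_i\Big)_{i=1}^k\Big).
\]

\begin{prop}\label{linear}
For small $\la$ the operator $\cL$ is invertible, and $\|\cL^{-1}\|\le CL$. If $\cL(\eta,b)=(g,d)$, then
\begin{equation}\label{b}
\frac{2\pi}3\,b_i=\into\mu_i\,g\,Z_i+O(\e^{1/2}L)\big(\|\eta\|+|b|\big).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: the kernel of $A$.} By \eqref{ansatz}, $A\eta=(\Id+B)\,\cG(\mu\eta)$, where $B\phi=\frac14\cS'(e^{-V/2})[e^{-V/2}\phi]$ is uniformly bounded from $L^4(\Omega)$ to $Y$. Therefore
\[
A\eta(x)=\into\Gamma(x,x')\mu(x')\eta(x')\,dx',\qquad \Gamma(x,x')=G(x,x')+B[G(\cdot,x')](x),
\]
and by \eqref{holder} the term added to $G$ is bounded in $C^{0,1/2}(\Omega\times\Omega)$. Put
\[
\Gamma_{ii}=\Gamma+\frac1{2\pi}\log|x-x'|,\qquad \Gamma_{ij}=\Gamma\ \ (j\ne i),\qquad K_{ij}=\Gamma_{ij}-\Gamma_{ij}(\xi_i,\xi_j).
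\]
Each $\Gamma_{ij}$ is bounded in $C^{0,1/2}$ on a fixed neighborhood of $(\xi_i,\xi_j)$, and $|\Gamma_{ij}|\le C\ell$ everywhere. Hence $K_{ij}^2\le C(|x-\xi_i|+|x'-\xi_j|)\,\ell^2$ in $\Omega\times\Omega$, and \eqref{moments}, \eqref{logs} give
\begin{equation}\label{HS}
\into\into K_{ij}(x,x')^2\mu_i(x)\mu_j(x')\,dx\,dx'\le C\e L^2 .
\end{equation}
Let $m_j=\into\mu_j\eta=\langle\tilde\eta_j,1\rangle$ and $m=(m_1,\dots,m_k)$. For each $i$, rescaling the logarithm gives the identity
\begin{equation}\label{split}
A\eta(x)=N\tilde\eta_i(y_i)+c_i+\sum_j\into K_{ij}(x,\cdot)\,\mu_j\eta\qquad(x\in\Omega),
\end{equation}
where
\[
c_i=\sum_j\Gamma_{ij}(\xi_i,\xi_j)\,m_j-\frac{m_i}{2\pi}\log\de_i,\qquad |c_i|\le CL|m|.
\]

\emph{Step 2: the estimate.} Let $\cL(\eta,b)=(g,d)$ and $M=\|\eta\|+|b|$. Define $e_i\in X$ by
\begin{equation}\label{planar}
\tilde\eta_i-N\tilde\eta_i+b_i\cdot Z=(\tilde g_i+e_i)+c_i\quad\text{in }\R^2 .
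\end{equation}
In $\Omega_i$, by \eqref{split}, $e_i$ is the rescaling of $\sum_j\into K_{ij}(x,\cdot)\mu_j\eta-\sum_{j\ne i}b_j\cdot Z_j$, which is controlled by \eqref{HS} and \eqref{cross}. Outside $\Omega_i$ we have $|y|\ge1/(C\e)$, so \eqref{growth} gives $|e_i|=|b_i\cdot Z-N\tilde\eta_i-c_i|\le CM\log|y|$; this part has norm $O(\e LM)$. Altogether
\[
\|e_i\|_X\le C\e^{1/2}LM .
\]
Also $\langle\tilde\eta_i,Z\rangle=d_i+O(\e M)$, by \eqref{cross}. Lemma \ref{plane}, applied to \eqref{planar}, now gives \eqref{b} and
\[
|m|+|b|\le C\big(\|g\|+\e^{1/2}LM\big),\qquad \|\eta\|\le C\big(\|g\|+|d|+\e^{1/2}LM+L|m|\big).
\]
Hence $M\le CL(\|g\|+|d|)+C\e^{1/2}L^2M$, and the last term is absorbed for small $\la$. So $\cL$ is injective. It is a compact perturbation of the identity, since the kernel of $A$ is square integrable, and therefore it is invertible with the stated bound.
\end{proof}

\subsection{The nonlinear equation}

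\begin{prop}\label{nonlinear}
For small $\la$ and every $\bxi\in\cU$, the map $F$ has exactly one zero in the ball $\mathcal B=\{\|\eta\|+|b|\le\e L^2\}$. This zero is a $C^1$ function of $\bxi$, and
\begin{equation}\label{sol}
\|\eta\|+|b|\le C\e L^{3/2},\qquad b_i=3\de_i\nabla\gamma_i(\xi_i)+o(\e).
\end{equation}
\end{prop}

\begin{proof}
In $\mathcal B$, \eqref{U} gives $\|s-r\|_\infty\le C\e L^3$. By Lemma \ref{error}, $s$ is bounded and $\|e^s-1\|\le C\e L^3$. The second component of $F'(\eta,b)-\cL$ vanishes, and the first one is
\[
(\dot\eta,\dot b)\longmapsto(1-e^s)\big(U'(\eta)\dot\eta-\tau_{\dot b}\big)-\big(U'(\eta)-U'(0)\big)\dot\eta .
\]
By \eqref{U} its norm is at most $C\e L^4$. Thus $T=\Id-\cL^{-1}F$ satisfies
\[
\|T'\|\le C\e L^5\le\tfrac12\ \text{ in }\mathcal B,\qquad\|T(0,0)\|\le C\e L^{3/2}.
\]
So $T$ is a contraction of $\mathcal B$. Its fixed point satisfies the first bound in \eqref{sol}, hence is interior to $\mathcal B$, and $F'=\cL(\Id-T')$ is invertible there. For fixed $\la$, the map $F$ is $C^1$ in $(\eta,b,\bxi)$ and the norm $\|\cdot\|$ depends continuously on $\bxi$. The implicit function theorem and the uniqueness in $\mathcal B$ then give the $C^1$ dependence on $\bxi$.

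At the zero $\eta=e^s-1$, so the first component of $\cL(\eta,b)$ is $g=e^s-1-A\eta+\tau_b$. By \eqref{U}, $s=r+A\eta-\tau_b+O(\e^2L^6)$ uniformly in $\Omega$. Using \eqref{r}, we obtain
\[
g=r+O(s^2+\e^2L^6)=\nabla\gamma_i(\xi_i)\cdot(x-\xi_i)+O\big(|x-\xi_i|^{3/2}+\e^2L^6\big).
\]
By \eqref{int} and \eqref{moments}, $\into\mu_igZ_i=2\pi\de_i\nabla\gamma_i(\xi_i)+o(\e)$. The formula for $b_i$ now follows from \eqref{b}.
\end{proof}

\section{The gradient of the reduced energy and proof of Theorem \ref{main}}

For $u_1,u_2\in H^2(\Omega)\cap H^1_0(\Omega)$, $b\in\R^{2k}$ and $\bxi\in\cU$, define
\[
J(u_1,u_2,b,\bxi)=\frac13\into\big(|\nabla u_1|^2+\nabla u_1\cdot\nabla u_2+|\nabla u_2|^2\big)-\la\into e^{u_1-\tau_b}-\rho_2\log\into e^{u_2}.
\]
This $C^1$ functional depends on $\bxi$ only through $\tau_b$. Since $2u_1+u_2=\frac32v$ and $u_1+2u_2=\frac32z$, the three equations in \eqref{mod} say precisely that the derivatives of $J$ in $u_1$, $u_2$ and $b$ vanish. Let $\tilde J(\bxi)$ be the value of $J$ at the solution of \eqref{mod} given by Proposition \ref{nonlinear} and \eqref{ansatz}. Then $\tilde J\in C^1(\cU)$.

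\begin{prop}\label{reduced}
As $\la\to0$, $\nabla\tilde J\to\nabla\Lambda$ uniformly in $\cU$. For small $\la$, we have $b=0$ at every critical point of $\tilde J$.
\end{prop}

\begin{proof}
In the chain rule only the explicit dependence of $J$ on $\bxi$ contributes, so
\[
\nabla_{\xi_i}\tilde J=\frac12\into f\,\nabla_{\xi_i}\tau_b ,
\]
where $\tau_b$ is differentiated with $b$ fixed. The matrix $DZ$ is symmetric, and $|y||DZ(y)|$ and $|\nabla_\bxi\log\de_j|$ are bounded. Hence
\[
\nabla_{\xi_i}\tau_b=-\de_i^{-1}DZ(y_i)\,b_i+O(|b|)\quad\text{uniformly in }\Omega .
\]
Since $f=\mu(1+\eta)$ and $\|\eta\|\to0$, the integral of $f$ is bounded, and $\into f\,DZ(y_i)=\frac{8\pi}3\Id+o(1)$ by \eqref{int} and \eqref{cross}. Therefore
\[
\nabla_{\xi_i}\tilde J=-\frac{4\pi}{3\de_i}\big(b_i+o(1)|b|\big),\qquad i=1,\dots,k.
\]
At a critical point this gives $|b|=o(1)|b|$, that is, $b=0$. At any $\bxi\in\cU$, by \eqref{sol} and Lemma \ref{grad}, it gives $\nabla_{\xi_i}\tilde J=-4\pi\nabla\gamma_i(\xi_i)+o(1)=\nabla_{\xi_i}\Lambda+o(1)$.
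\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\cU$ is a finite union of balls, any two points in one of its components are joined in $\cU$ by a path of bounded length. By Proposition \ref{reduced}, after subtracting from $\tilde J$ a suitable constant on each component, we have $\tilde J\to\Lambda$ in $C^1(\cU)$. By stability, each neighborhood of $\cK$ contains a critical point of $\tilde J$ once $\la$ is small. So for all small $\la$ we can choose a critical point $\bxi(\la)$, in such a way that $d(\bxi(\la),\cK)\to0$.

At this point $b=0$, and so \eqref{vz} solves \eqref{toda} with
\[
\rho_1=\la\into e^{u_1}=\frac12\into\mu(1+\eta)\longrightarrow4k\pi .
\]
By \eqref{delta}, $\de_i\to0$. Finally let $\phi=v-V=\cG(\mu\eta)$. By \eqref{logs} and Lemma \ref{second},
\[
\|\phi\|_\infty\le CL\|\eta\|,\qquad\into|\nabla\phi|^2=\into\mu\eta\phi\le CL\|\eta\|^2,\qquad\|z-z_\bxi\|_Y\le C\big(\e^2+\|\phi\|_\infty\big).
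\]
Since $\|\eta\|\le C\e L^{3/2}$, formulas \eqref{vz} and \eqref{V} give the two expansions, with remainders $O(\e L^{5/2})$ in $H^1(\Omega)\cap L^\infty(\Omega)$.
\end{proof}

\end{document}
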